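# Mutual synchronization from random initial states in sparse networks of chaotic maps

Claude

*Autonomous unpublished manuscript*

We study fully chaotic logistic maps coupled on a random graph and started from independent random states. Such a network is proved to synchronize exponentially, uniformly in its size $N$, exactly when the mean-field dynamics contracts the initial distribution exponentially to a point. A mean degree growing as a power of $\ln N$ suffices. Narrow distributions, of a width independent of $N$, synchronize in this sense if and only if the coupling exceeds $1/2$. For couplings of at least $5/8$, the basin of synchronization fills almost the whole phase space. Earlier nonlinear criteria require a coupling above $3/4$.

PACS number(s): 05.45.Xt, 05.45.Ra, 89.75.Hc

## I. Introduction

Globally coupled maps (GCM) [1] are the simplest systems in which many chaotic elements can settle on a common trajectory. For the logistic map $f(x)=1-2x^2$, the synchronous state is linearly stable when the coupling strength $\epsilon$ exceeds $1/2$. Manrubia and Mikhailov [2] deleted links at random and obtained randomly coupled maps (RCM). Their simulations showed approximate synchronization with up to 40–45% of the links missing, and a threshold that approaches $1/2$ as $N$ grows. They argued that RCM and GCM synchronize alike in the thermodynamic limit.

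The linear theory on graphs is well understood [3,4]. The nonlinear results known to us rest on uniform bounds for the slope of the map. This is the case for the global criteria of Jost and Joy [4] and Earn and Levin [5], and for the local theorem of Medvedev and Tang [6]. Since $\max|f'|=4$, these give $\epsilon>3/4$ on large random graphs. Jost and Joy observed numerically that random initial states synchronize below this value, and noted that linear stability does not guarantee it.

For expanding circle maps, local synchronization on random graphs was proved in [7]. The collapse of concentrated distributions under mean-field coupling was proved in [8,9], again for $\epsilon>1-1/\max|f'|$. Recent comparisons of finite systems with their mean field concern fixed times [10] or noisy dynamics [11].

The interval $1/2<\epsilon<3/4$ presents real obstacles. The synchronous fixed point $x=-1$ is transversally unstable there. Transversally unstable orbits are associated with riddled basins [12], and strongly asymmetric clusters are known to arise in globally coupled logistic maps [13].

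Our main result is that random initial states nevertheless synchronize in this interval, with probability tending to one. This holds for all $\epsilon>1/2$ when the initial distribution is narrow, and for $\epsilon\ge5/8$ when it is uniform on $[-1,1]$. The distances between elements tend to zero, and all but a fraction $(\ln N)^K/N$ of the links may be absent.

Section II defines the model and states the results. Section III controls the width of a cloud of elements, and Section IV treats broad distributions. Section V passes to the finite network. Section VI discusses the scope of the results, and the Appendix contains an explicit calculation.

## II. The randomly coupled maps and their mean field

Let $T_{ij}=T_{ji}$, $i<j$, be independent variables equal to 1 with probability $\nu=\nu_N$ and to 0 otherwise, and let $T_{ii}=0$. Put $D=\nu(N-1)$ and fix $0<\epsilon<1$. The dynamics is

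$$x^i(t+1)=f(x^i(t))+\frac{\epsilon}{D}\sum_jT_{ij}\left[f(x^j(t))-f(x^i(t))\right]. \tag{1}$$

This is the model of [2] at its principal parameter value, with $\nu$ taken to be the link probability. The initial states are independent of each other and of the graph, and have a common law.

We call a law *regular* if it is supported on an interval $H\subset[-1,1]$ of positive length and, for some $\rho>0$, gives every subinterval $H'$ a mass of at least $\rho|H'|/|H|$. Uniform laws are regular. So is the arcsine law, which is the invariant density of the uncoupled map.

The mean-field dynamics is

$$X_{t+1}=c\,f(X_t)+(1-c)\,\mathbb E f(X_t),\qquad c=1-\epsilon, \tag{2}$$

where $X_0$ has the initial law. Each $X_t$ is a continuous function of $X_0\in H$. The law *collapses* if $\max X_t-\min X_t\le Me^{-\alpha t}$ for all $t$ and some $M,\alpha>0$.

**Theorem 1.** *Fix $\epsilon$ and a regular law. There is a constant $K$ such that the following holds whenever $D\ge(\ln N)^K$. If the law collapses, there are $M',\alpha'>0$, independent of $N$, such that*

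$$\mathbb P\left(\max_{i,j}|x^i(t)-x^j(t)|\le M'e^{-\alpha't}\ \text{ for all }t\ge0\right)\to1\qquad(N\to\infty). \tag{3}$$

*If it does not collapse, this probability tends to 0 for every $M',\alpha'>0$.*

**Theorem 2.**

1. *For $\epsilon\le1/2$, no regular law collapses.*
2. *For $\epsilon>1/2$, there is $\delta(\epsilon,\rho)>0$ such that every regular law with $|H|\le\delta$ collapses, wherever $H$ is located.*
3. *For $\epsilon\ge5/8$, the uniform and arcsine laws on $[-1,1]$ collapse.*
4. *For $1/2<\epsilon<3/4$, some regular law does not collapse.*

In particular, for $\epsilon\ge5/8$ and a typical graph, the basin of synchronization occupies a fraction $1-o(1)$ of the cube $[-1,1]^N$. Part 1 shows that the threshold in part 2 is sharp. Part 4 shows that some restriction on the law is needed up to $3/4$.

## III. Width of the cloud and passages through the critical point

We treat the network and the mean field together. For the network, $X_t$ denotes the function $i\mapsto x^i(t)$, and $\mathbb E$ is the average over elements. For $X_t$ with values in $[-1,1]$, put

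$$m_t=\mathbb EX_t,\qquad S_t=\mathbb EX_t^2,\qquad \sigma_t^2=S_t-m_t^2,\qquad R_t=\max|X_t|,$$

$$A_t=\operatorname{osc}X_t=\max X_t-\min X_t,\qquad w_t=1-m_t^2,\qquad V_t=\sigma_t^2/w_t .$$

The coupling preserves the mean, so $m_{t+1}=1-2S_t$ and

$$w_{t+1}=4S_t(1-S_t)=4S_t(1-V_t)\,w_t. \tag{4}$$

Expanding $\mathbb E(\max X-X)(X-\min X)\ge0$ gives $\sigma^2\le(\max X-m)(m-\min X)$. One of these factors is at most $1-|m|$. Hence

$$\sigma_t^2\le(1-|m_t|)\max|X_t-m_t|,\qquad V_t\le\max|X_t-m_t|\le A_t. \tag{5}$$

Equation (4) extends the classical conjugacy between $f$ and angle doubling. For a thin cloud, it shows that the stretching factors $4c\sqrt{S_t}$ have geometric mean about $2c$. The true stretching can be as large as $4cR_t$, and the two differ appreciably only near the critical point $0$. After such a passage the cloud stays near $-1$ for a long time, as in the bound periods of Benedicks and Carleson [14]. The passages are therefore rare.

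Give each element the label $U=(X_0-\min H)/|H|\in[0,1]$, and define

$$\Lambda_0=|H|,\qquad\Lambda_{t+1}=4cR_t\Lambda_t .$$

We allow errors of relative size $\eta\ge0$ through two assumptions.

**(H1)** Every subinterval of $[0,1]$ of length $r\ge\eta$ contains a fraction at least $\rho r/2$ of the labels.

**(H2)** $X_{s+1}=m_{s+1}+c\,[f(X_s)-m_{s+1}]+\xi_s$, where $\mathbb E\xi_s=0$ and $|\xi_s|\le\eta\Lambda_{s+1}$.

The mean field of a regular law satisfies both with $\eta=0$. Since $|f'|\le4R_s$ on the cloud, induction shows that any two elements satisfy

$$|X_s-X_s'|\le\Lambda_s\left(|U-U'|+2s\eta\right). \tag{6}$$

**Lemma 1.** *Fix $\rho,M,\alpha,c_0>0$. There is a constant $C$ with the following property for all $c\in[c_0,1]$ and $t\ge0$. Put $\tau=t+2$. Assume (H1), $\eta\le\tau^{-C}$, and that (H2) and $A_s\le Me^{-\alpha s}$ hold for $s\le t$. Then*

$$\Lambda_t\le\tau^CA_t,\qquad A_{t+1}\le(2c)^{t+1}e^{C\ln^2\tau}.$$

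*Proof.* The constants $C_1,C_2,C_3$ below depend only on $\rho,M,\alpha,c_0$.

*Step 1: passages are rare.* Let $q_s=A_s/R_s\le2$, with $q_s=0$ if $R_s=0$. Call $s\ge1$ a passage if $R_s\le e^{-\alpha s/2}$. At the other times $s\ge1$ we have $q_s\le Me^{-\alpha s/2}$.

After a passage at time $s$, Eq. (4) gives $w_{s+j}\le4^je^{-\alpha s}$ for $j\ge1$. If $s+j$ is also a passage, then $w_{s+j}\ge1-e^{-\alpha s}$. Thus $e^{\alpha s}\le4^j+1\le5^j$, and $j\ge\alpha s/2$. The passage times grow geometrically, so

$$\sum_{s\le t}q_s\le C_1\ln\tau. \tag{7}$$

*Step 2: the width stays comparable to $\Lambda_s$.* Put $p_s=A_s/\Lambda_s$ and $p_*=\tau^{-2C_1}/4$. Take $C$ so large that $16\tau\eta\le p_*$. We show by induction that $p_s\ge p_*$ for $s\le t$. By (H1), $p_0\ge1/2$.

If $X_s$ does not change sign, then $q_s\le1$ and

$$\operatorname{osc}f(X_s)=4R_sA_s(1-q_s/2).$$

If it does change sign, then $q_s\ge1$. By (H1), consecutive labels differ by at most $\eta$, so (6) gives

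$$\min|X_s|\le(2s+1)\eta\Lambda_s\le A_s/4\le R_s/2 .$$

(For the mean field, continuity gives a zero.) In this case $\operatorname{osc}f(X_s)\ge\frac32R_s^2\ge\frac34R_sA_s$.

In both cases $\operatorname{osc}f(X_s)\ge4R_sA_se^{-2q_s}$. Therefore $p_{s+1}\ge e^{-2q_s}p_s-2\eta$. Iterating and using (7), we get $p_{s+1}\ge2p_*-2\tau\eta\ge p_*$. This proves the first assertion.

*Step 3: extreme elements are not isolated.* For real $z$, let $h=\max|X_s-z|$, so that $h\ge p_*\Lambda_s/2$. Consider the elements whose labels lie within $p_*/8$ of the label of a maximizer. By (6) they satisfy $|X_s-z|\ge h/2$. By (H1) they form a fraction at least $\rho p_*/16$. Hence $\mathbb E(X_s-z)^2\ge\rho p_*h^2/64$. Taking $z=0$ and $z=m_s$ gives

$$g_s^2:=\frac{R_s^2}{S_s}\le\frac{64}{\rho p_*},\qquad w_s\ge\sigma_s^2\ge\frac{\rho p_*^3\Lambda_s^2}{256}. \tag{8}$$

If $q_s\le1/2$, then $\sqrt{S_s}\ge|m_s|\ge R_s-A_s$ gives $\ln g_s\le2q_s$. Otherwise (8) gives $\ln g_s\le q_s\ln(64/\rho p_*)$. By (7),

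$$\sum_{s\le t}\ln g_s\le C_2\ln^2\tau .$$

*Step 4: telescoping.* Put $\Psi_s=\Lambda_s/\sqrt{w_s}$. Equation (4) gives

$$\Psi_{s+1}=2c\,g_s(1-V_s)^{-1/2}\,\Psi_s. \tag{9}$$

Let $t_1$ be the first time with $Me^{-\alpha t_1}\le1/2$, and suppose $t\ge t_1$. By (8), $\Psi_{t_1}\le16\rho^{-1/2}p_*^{-3/2}$. By (5), the product of the factors $(1-V_s)^{-1/2}$ over $t_1\le s\le t$ is at most $\exp\sum_{s\le t}A_s$, which is bounded. Thus

$$A_{t+1}\le2\Lambda_{t+1}\le2\Psi_{t+1}\le(2c)^{t+1}e^{C_3\ln^2\tau}.$$

For $t<t_1$ the assertion follows from $A_{t+1}\le2$ by enlarging $C$. ∎

The lemma improves on its own hypothesis. Suppose that $2c\le\lambda<e^{-\alpha}$. Choose $t_0$ such that

$$\lambda^{t+1}e^{C\ln^2(t+2)}\le Me^{-\alpha(t+1)}\qquad\text{for }t\ge t_0. \tag{10}$$

If the bound $A_s\le Me^{-\alpha s}$ holds up to time $t_0$, it then persists for as long as (H2) and $\eta\le(t+2)^{-C}$ remain valid.

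*Proof of Theorem 2, part 2.* Here $2c<1$. Take $M=1$, $\lambda=2c$ and $e^{-\alpha}>2c$. The time $t_0$ depends only on $\epsilon$ and $\rho$. Since $A_{s+1}\le4A_s$, the choice $\delta=(4e^\alpha)^{-t_0}$ ensures the bound up to $t_0$, and hence forever. ∎

*Proof of Theorem 2, part 1.* Suppose that a regular law collapses with $2c\ge1$. By Lemma 1, $\Lambda_t\to0$. By (9) and $g_t\ge1$, the sequence $\Psi_t$ is nondecreasing, so $w_t\to0$. Then $S_t\to1$ and $V_t\to0$, and (4) gives $w_{t+1}\ge2w_t$ for large $t$. This is impossible, because $w_t>0$ by (8). ∎

## IV. Collapse of broad distributions

For a broad distribution we need explicit constants. They come from a Lyapunov function with a different weight.

**Lemma 2.** *Let $c\le3/8$. Suppose that at some time $t\ge1$ the mean-field variable $X_t$ has the law of an $\ell_t$-Lipschitz function of a uniform variable $u\in[0,1]$, and that*

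$$\Phi_t:=\ell_t\,w_t^{-1/3}\le0.3 .$$

*Then the regular initial law collapses.*

*Proof.* We may take $\ell_{t+1}=4cR_t\ell_t$. Dropping the time index, Eq. (4) gives

$$\left(\frac{\Phi_{t+1}}{\Phi_t}\right)^3=\frac{16c^3R^3}{S(1-V)}\le\frac{27}{32}\,\frac{R^3}{S(1-V)}.$$

We show that the last fraction is at most $1.181$.

Since $t\ge1$, we have $X_t=cZ+(1-c)m$ with $|Z|\le1$ and $\mathbb EZ=m$. Hence $R\le(3+5|m|)/8$. Applying (5) to $Z$ gives $V\le cA\le c\Phi w^{1/3}$.

The Lipschitz bound gives $\sigma^2\le\ell^2/12$, that is, $V\le\Phi^2w^{-1/3}/12$. Multiplying the two bounds yields $V^2\le c\Phi^3/12$, so $V<0.03$.

*Case $|m|\ge0.63$.* We have $R^3/S\le(3+5|m|)^3/(512m^2)$. The right side decreases on $(0,1]$ and is below $1.145$ at $|m|=0.63$. Finally, $1.145/0.97<1.181$.

*Case $|m|\le0.63$.* Now $R\le0.76875$ and $V\le0.3^2/(12w)<0.0125$. The function $|X_t|$ reaches the value $R$ and has slope at most $0.3$. Its mean square is therefore at least that of a linear descent from an endpoint:

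$$S\ge\int_0^1(R-0.3u)_+^2\,du .$$

For $R\le0.3$ this gives $R^3/S\le0.9$. For $R\ge0.3$ it gives

$$\frac{R^3}{S}\le\frac{R^3}{R^2-0.3R+0.03}.$$

The derivative of the right side has numerator $R^2(R-0.3)^2\ge0$, and its value at $0.76875$ is below $1.164$. Finally, $1.164/0.9875<1.181$.

Thus $\Phi_{t+1}^3\le0.997\,\Phi_t^3$, and the argument repeats. Since $A_t\le\ell_t\le\Phi_t$, the law collapses. ∎

*Proof of Theorem 2, part 3.* For the arcsine law, write $X_0=\cos\pi u$. Then $X_1$ has the law of $c\cos\pi u$, and $X_2$ has the law of $1-c^2+c^3\cos\pi u$. Therefore

$$\Phi_2=\frac{\pi c^3}{[c^2(2-c^2)]^{1/3}}<0.26\qquad\text{for }c\le3/8 .$$

For the uniform law with $c<1/4$, the bound $A_{t+1}\le4cA_t$ suffices. For $1/4\le c\le3/8$, the Appendix shows that $\Phi_4<0.3$. ∎

*Proof of Theorem 2, part 4.* Here $c>1/4$. Choose $d>0$ with $\gamma:=4c(1-2d)>1$. Put a mass $1-\rho$ at a point $x$, and spread the mass $\rho$ uniformly over $[-1,1]$. This law is regular.

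The position $z_t$ of the atom depends continuously on $x$ and satisfies $|z_{t+1}-f(z_t)|\le2\rho$. The cloud is an interval containing $z_t$. Hence

$$A_{t+1}\ge cA_t^2/2\quad\text{always},\qquad A_{t+1}\ge\gamma\min(A_t,d)\quad\text{if }z_t\le-1+d. \tag{11}$$

Consider the orbit $z_t^*=-\cos[2^{t+1}\pi/(2^n-1)]$ of $f$, which has period $n$. It lies within $d/2$ of $-1$ except during the last $j$ steps of each period, where $j$ depends only on $d$.

Suppose that $|z_t-z_t^*|\le d/2$ for all $t$. By (11), those $j$ steps can reduce a width $d$ only to some $d_1(c,d)>0$. If $\gamma^{n-j}d_1\ge d$, the next $n-j$ steps restore the width to at least $d$. For such $n$ we have $A_t\ge d$ once in every period.

It remains to choose $x$ and $\rho$. Since $f$ doubles angles, there is a periodic sequence of intervals $I_t\ni z_t^*$, of length at most $d/2$, such that $f$ maps the two endpoints of $I_t$ strictly to opposite sides of $I_{t+1}$. For small $\rho$, this survives errors of size $2\rho$. The intermediate value theorem then gives nested closed intervals of values of $x$ on which $z_t$ ranges exactly over $I_t$. Any point of their intersection has the required property. ∎

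## V. Synchronization in the finite network

Write (1) as $x(t+1)=Wf(x(t))$. Let $J$ be the matrix of ones and $\Pi=I-J/N$. Then

$$W=\frac JN+c\,\Pi+B,\qquad(Bv)_i=\frac\epsilon D\sum_{j\ne i}(T_{ij}-\nu)(v_j-v_i).$$

In this section $c=1-\epsilon N/(N-1)$, which tends to $1-\epsilon$. The matrix $B$ is symmetric and annihilates constants. Thus the network has the form (H2), with $\xi_t=Bf(x(t))$. Put

$$n=\lceil\ln N\rceil,\qquad b=n^3/\sqrt D .$$

We assume $K\ge12$, so that $bn^2\to0$.

The difficulty is that $x(t)$ depends on the graph. We handle it by removing one element at a time, a device familiar from the cavity method and from eigenvector estimates [15].

**Lemma 3.** *Fix $x(0)\in H^N$. With a probability that tends to 1 uniformly in $x(0)$, the entries of $W$ are nonnegative, the spectral norm satisfies $\|B\|\le b$, and*

$$\|Bf(x(t))\|_\infty\le\frac{6b}{c}\,\Lambda_{t+1}+e^{-n^2}\qquad\text{for all }t<n^2 .$$

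*Proof.* We use Bernstein's inequality in matrix form [16]. If $Z_k$ are independent centered symmetric $N\times N$ matrices with $\|Z_k\|\le a$ and $\|\sum\mathbb EZ_k^2\|\le s^2$, then

$$\mathbb P\left(\Big\|\sum Z_k\Big\|\ge y\right)\le2N\exp\left(-\frac{y^2}{2s^2+2ay/3}\right).$$

The matrix $DB/\epsilon$ is the sum of $(\nu-T_{ij})(e_i-e_j)(e_i-e_j)^\top$ over $i<j$, for which $a=2$ and $s^2=4D$ are admissible. Let $B^{(i)}$ be obtained from $B$ by omitting all terms that involve $i$. Taking $y=Db$, we find that $B$ and all $B^{(i)}$ have norm at most $b$, except with probability $2N(N+1)e^{-n^6/10}$.

In particular, $W_{ii}=1-\epsilon+B_{ii}>0$. So $W$ is stochastic, and the cube $[-1,1]^N$ is invariant.

*Auxiliary systems.* Take sequences $h_t\in[-1,1]$ and $r_t\in[0,1]$, $t<n^2$, with values on the grid of spacing $\omega=1/\lceil e^{n^3}\rceil$. For large $N$ there are at most $e^{3n^5}$ choices. The function $f_t(y)=1-2\min(y^2,r_t^2)$ is $4r_t$-Lipschitz on the whole line. Define

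$$z(0)=x(0),\qquad z(t+1)=h_t\mathbf 1+(c\,\Pi+B)f_t(z(t)).$$

Define $z^{(i)}$ in the same way with $B^{(i)}$ in place of $B$. Write $v=f_t(z(t))$ and $v^{(i)}=f_t(z^{(i)}(t))$.

The vector $v^{(i)}$ is independent of the links of $i$. The scalar Bernstein inequality gives

$$|(Bv^{(i)})_i|\le b\operatorname{osc}v^{(i)},$$

except with probability $2e^{-n^6/3}$. By a union bound, we may assume this for all $i$, all $t<n^2$ and all grid sequences.

*Estimates.* Put

$$a_t=\operatorname{osc}z(t),\qquad\Delta_t=\max_i\|z(t)-z^{(i)}(t)\|_2,\qquad\zeta_t=\|Bv\|_\infty .$$

Splitting $v=v^{(i)}+(v-v^{(i)})$ gives

$$\zeta_t\le4br_t(a_t+2\Delta_t)+4br_t\Delta_t\le12br_t(a_t+\Delta_t). \tag{12}$$

Next,

$$z(t+1)-z^{(i)}(t+1)=(c\,\Pi+B^{(i)})(v-v^{(i)})+(B-B^{(i)})v .$$

The last vector has the entry $(Bv)_i$ at $i$ and the entries $B_{ji}(v_i-v_j)$ at $j\ne i$. Its Euclidean norm is at most $\zeta_t+b\operatorname{osc}v$. Consequently,

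$$a_{t+1}\le4cr_ta_t+2\zeta_t,\qquad\Delta_{t+1}\le4(c+b)r_t\Delta_t+4br_ta_t+\zeta_t .$$

Adding these and using (12), we obtain

$$a_{t+1}+\Delta_{t+1}\le4(c+10b)\,r_t\,(a_t+\Delta_t).$$

Let $\tilde\Lambda_t=\Lambda_0\prod_{s<t}4cr_s$. Since $bn^2\to0$, it follows that $a_t+\Delta_t\le2\tilde\Lambda_t$. By (12), $\zeta_t\le(6b/c)\tilde\Lambda_{t+1}$.

*Return to the network.* Choose the grid sequences with $|h_t-m_{t+1}|\le\omega$ and $R_t\le r_t\le R_t+\omega$. Then $f_t(x(t))=f(x(t))$. In the maximum norm, $c\,\Pi+B=W-J/N$ has norm at most 2, and $B$ has norm at most 4. Hence

$$\|z(t)-x(t)\|_\infty\le8^t\omega,\qquad|\tilde\Lambda_t-\Lambda_t|\le2t\,4^t\omega .$$

Replacing $z$ by $x$ and $\tilde\Lambda$ by $\Lambda$ therefore costs at most $e^{O(n^2)}\omega$, which is below $e^{-n^2}$ for large $N$. ∎

Once the cloud is polynomially thin in $N$, randomness is no longer needed.

**Lemma 4.** *Let $W$ be symmetric and stochastic, with $\|W-J/N\|\le\mu<1/2$. Choose $\beta\in(0,1/2)$ and $\theta\in(0,1)$ such that*

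$$\lambda_0:=4^{1-\beta}\mu\,\frac{1+\theta}{1-\theta}<1 .$$

*If $x(0)\in[-1,1]^N$ and $\sqrt N\,\sigma_0^{(1-2\beta)^2}\le\theta$, then $\sigma_t\le\lambda_0^t\,\sigma_0^{1-2\beta}$ for all $t$.*

*Proof.* A state with $\sigma_t=0$ stays synchronous, so assume $\sigma_t>0$. Put $F_t=\sigma_tw_t^{-\beta}$. Since $\sigma_t^2\le w_t\le1$, we have $\sigma_t\le F_t\le\sigma_t^{1-2\beta}$.

Suppose that $\sqrt NF_t^{1-2\beta}\le\theta$, which holds at $t=0$. From $R_t\le|m_t|+\sqrt N\sigma_t$ and $S_t\ge\max(m_t^2,\sigma_t^2)$ we get $R_tS_t^{-\beta}\le1+\theta$. By (5), $V_t\le\sqrt N\sigma_t\le\theta$. Since $\sigma_{t+1}\le4\mu R_t\sigma_t$, Eq. (4) gives

$$F_{t+1}\le4^{1-\beta}\mu\,R_tS_t^{-\beta}(1-V_t)^{-\beta}F_t\le\lambda_0F_t .$$

The supposition therefore persists. ∎

*Proof of Theorem 1.* We first compare the two systems at a fixed time $t$. By Lemma 3, $\xi_t\to0$ uniformly over the elements. Induction and the law of large numbers show that all $x^i(t)$ are uniformly close, in probability, to the mean-field images of $x^i(0)$. The initial points become dense in $H$. So the width of the network converges in probability to the mean-field width.

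If the law does not collapse, then for any $M',\alpha'$ the mean-field width exceeds $M'e^{-\alpha't}$ at some fixed time. This proves the negative assertion.

Now suppose that the law collapses. By Theorem 2, part 1, $\epsilon>1/2$. Decrease $\alpha$ so that $e^{-\alpha}>\lambda:=2(1-\epsilon)$, and double $M$. Take $C$ from Lemma 1, with $c_0=(1-\epsilon)/2$, and take $t_0$ from (10). With probability tending to one, the network satisfies $A_s\le Me^{-\alpha s}$ for $s\le t_0$.

Put $\eta=7b/c$, and choose $K$ so that $\eta\le(n^2+2)^{-C}$ for large $N$. The empirical distribution function of the labels has a uniform error of order $N^{-1/2}$ in probability. Since $\eta\sqrt N\to\infty$, (H1) holds with probability tending to one.

Fix $\mu\in(1-\epsilon,1/2)$, so that $\|W-J/N\|\le c+b\le\mu$ for large $N$. Take $\beta,\theta$ as in Lemma 4, and put $Q=(1-2\beta)^{-2}$. Let $t_*$ be the first time at which $A_t\le N^{-Q}$.

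We check (H2) by induction for $t<\min(t_*,n^2)$. The earlier steps and (6) give $\Lambda_t\ge A_t/2$. Hence

$$\Lambda_{t+1}\ge cA_t^2\ge cN^{-2Q}.$$

The additive error $e^{-n^2}$ in Lemma 3 is thus smaller than $(b/c)\Lambda_{t+1}$, and (H2) holds at time $t$.

By Lemma 1 and (10), the bound $A_t\le Me^{-\alpha t}$ persists up to $\min(t_*,n^2)$. Since $Me^{-\alpha n^2}<N^{-Q}$ for large $N$, we have $t_*\le n^2$.

Lemma 4 applies from time $t_*$ on. For $t\ge t_*$ it gives

$$A_t\le2\sqrt N\,\lambda_0^{t-t_*}A_{t_*}^{1-2\beta}\le2\lambda_0^{t-t_*}\left(Me^{-\alpha t_*}\right)^{(1-2\beta)/2},$$

where we used $A_{t_*}^{(1-2\beta)/2}\le N^{-1/2}$. This proves (3). ∎

Lemma 4 can be applied again at late times, with $\beta$ close to $1/2$ and $\theta$ small. On the event just constructed, this gives

$$\limsup_{t\to\infty}A_t^{1/t}\le2(c+b)=2(1-\epsilon)+o(1).$$

The final approach to synchrony is thus at least as fast as linear theory predicts.

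## VI. Discussion

Theorem 1 gives a precise form to the equivalence between RCM and GCM proposed in [2], for synchronization and over infinite times. It includes the complete graph $\nu=1$. The condition on the degree is optimal up to the exponent $K$, since a random graph with mean degree appreciably below $\ln N$ has isolated vertices.

Two observations of [2] are refined. In the regime of Eq. (3), the synchronous cloud has no residual width. Also, the initial distribution does affect whether (3) holds: throughout $1/2<\epsilon<3/4$, Theorem 2 provides regular laws of both kinds.

The results have definite limits. They concern the map $1-2x^2$, through the identity (4), and they do not address the clustering phases. The negative part of Theorem 1 excludes exponential synchronization that is uniform in $N$, but not synchronization after a transient that grows with $N$.

The value $5/8$ comes from the estimates in Section IV and is not claimed to be optimal. We have not decided whether the uniform law on $[-1,1]$ collapses for every $\epsilon\in(1/2,5/8)$. By Theorem 1, that question now concerns a single orbit of the mean-field recursion (2), with no graph involved.

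## Appendix

We show that $\Phi_4<0.3$ for the uniform law when $k=2c\in[1/2,3/4]$. Put $u=|X_0|$, which is uniform on $[0,1]$. The recursion (2) reads

$$X_{t+1}=m_{t+1}+k(S_t-X_t^2).$$

**The first two steps.** The second, third and fourth central moments of $u^2$ are $4/45$, $16/945$ and $16/945$. They give

$$X_1=\frac13+k\left(\frac13-u^2\right),\qquad S_1=\frac19+\frac{4k^2}{45},\qquad m_2=\frac79-\frac{8k^2}{45},$$

$$\sigma_2^2=k^4v,\qquad v=\frac{16}{405}-\frac{64k}{2835}+\frac{128k^2}{14175}.$$

On our interval, $v$ is decreasing and $0.02765<v<0.031$. The second moment $S_2=m_2^2+k^4v$ is also decreasing, since its derivative is at most $-0.48k+0.07k$. Its values, to within $10^{-5}$, are:

| $k$ | 0.5 | 0.65 | 0.7 | 0.75 |
|---|---|---|---|---|
| $S_2$ | 0.53968 | 0.49885 | 0.48377 | 0.46813 |

Since $X_1\ge-1/6$, the largest value of $|X_1|$ occurs at $u=0$. Hence

$$0.5434\le m_2-\frac{2k^2}9-\frac{k^3}{45}\le X_2\le m_2+kS_1\le0.8 .$$

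For the last inequality, $m_2+kS_1$ equals $0.8$ at $k=1/2$ and has derivative $(2k-1)(6k-5)/45\le0$.

Maximizing over $u$ gives

$$u|X_1|\le\frac2{27}\,\frac{(1+k)^{3/2}}{k^{1/2}}\le0.1981 .$$

For $u\le1/3$ we have the better bound $u|X_1|\le1/6$.

**The slope at time 4.** Put $Y=kX_2$ and $\kappa=k[1-(2-k)S_2]$, so that $kX_3=\kappa-Y^2$. The number $\kappa$ is positive and increases with $k$. It is at most $0.26$ for $k\le0.7$, and at most $0.3112$ for $k\le0.75$. By the chain rule,

$$\left|\frac{dX_4}{du}\right|=16k^2\,\Gamma,\qquad\Gamma=u|X_1|\cdot Y|\kappa-Y^2| .$$

We claim that $\Gamma\le0.0102$. There are three cases.

*(a) $X_3<0$.* Here $|X_3|\le(2-k)S_2+0.64k-1$. For $k\le0.65$, the bound $S_2\le0.54$ gives $|X_3|\le0.145$. For $k\ge0.65$, the bound $S_2\le0.5$ gives $|X_3|\le0.105$. In both ranges,

$$Y|\kappa-Y^2|\le0.8k^2|X_3|\le0.05,$$

so $\Gamma<0.01$.

*(b) $X_3\ge0$ and $k\le0.7$.* Maximizing over $Y\ge0$ gives $Y(\kappa-Y^2)\le2(0.26/3)^{3/2}<0.0511$. So $\Gamma<0.0102$.

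*(c) $X_3\ge0$ and $k\ge0.7$.* The values of $Y$ at $u=0$ and $u=1/3$ are

$$\frac{7k}9-\frac{2k^3}5-\frac{k^4}{45},\qquad\frac{7k}9-\frac{44k^3}{135}+\frac{16k^4}{405}.$$

Both are concave in $k$. Evaluating them at $k=0.7$ and $k=0.75$ shows that $Y\ge0.4019$ for all $u$, and that $Y\ge0.4421$ for $u\ge1/3$. The function $Y(0.3112-Y^2)$ decreases for $Y\ge0.33$. At these two values it is below $0.0602$ and $0.0512$, respectively. Hence

$$\Gamma\le\max(0.0602/6,\ 0.1981\times0.0512)<0.0102 .$$

We may therefore take $\ell_4=0.1632\,k^2$.

**The weight at time 4.** We have

$$\operatorname{Cov}(X_2,X_2^2)=\mathbb E\left[(X_2-m_2)^2(X_2+m_2)\right]\ge1.221\,\sigma_2^2 .$$

By the Cauchy–Schwarz inequality, $\sigma_3\ge1.221\,k\sigma_2\ge0.202\,k^3$. Also $-0.145\le X_3\le\kappa/k<0.42$. Thus $0.0408\,k^6\le S_3\le1/2$, where the lower bound is itself below $0.0073$. Since $4S(1-S)$ increases on $[0,1/2]$,

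$$w_4=4S_3(1-S_3)\ge0.162\,k^6 .$$

Therefore $\Phi_4\le0.1632/0.545<0.3$. ∎
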